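# A finitely presented group with deep pockets in every geometry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a finitely presented group whose Cayley graphs all have unbounded retreat depth: they contain vertices from which every path to infinity must first go arbitrarily far back towards the identity. The same holds for every geodesic space on which the group acts geometrically. This gives a negative answer to a question of Bowditch that is independent of the generating set. It also answers a question of Brieussel and Gournay, who asked for a finitely generated example. We also settle a question of Cleary and Riley and two questions of Gournay.

## 1. Introduction

Let $Y$ be an unbounded proper geodesic space with base point $o$, for instance a Cayley graph. The *retreat depth* of $y\in Y$ is the infimum of those $K$ for which some unbounded path from $y$ stays in the set
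$$\{z: d(o,z)\ge d(o,y)-K\}.$$
In a Cayley graph, the *dead-end depth* of $g$ is the distance from $g$ to the nearest element of greater word length. Bounded dead-end depth implies bounded retreat depth. Bowditch [Be, Question 8.4] asked whether retreat depth is bounded in every Cayley graph.

### Previous results

Hyperbolic groups have bounded dead-end depth for every generating set [Bo]. The lamplighter group with its standard generators has unbounded dead-end depth [CT], and Erschler observed that it answers Bowditch's question negatively (see [CR]). Lehnert [L] found the same behaviour in Houghton's group $H_2$. Cleary and Riley [CR] gave the first finitely presented group with unbounded dead-end depth for some generating set. They asked whether their group has this property for all generating sets.

These properties depend on the generating set [RW]. Even the lamplighter group has a generating set of bounded dead-end depth [W2]. The best previous result valid for all generating sets is due to Warshall [W1]: the Heisenberg group always has unbounded dead-end depth. However, he also proved that its retreat depth is always bounded.

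This left open the possibility that Bowditch's question has a positive answer after a suitable choice of generators. Brieussel and Gournay [BG] asked whether there is a finitely generated group that never has bounded retreat depth. To my knowledge, no example was known.

### New results

**Theorem A.** *Every finitely generated recursively presented group $A$ embeds in a finitely presented group $\Gamma$ with the following property. If a finite-index subgroup of $\Gamma$ acts properly and cocompactly by isometries on a proper geodesic space $Y$, then retreat depth is unbounded on $Y$.*

Every finitely presented group is the fundamental group of a closed smooth $4$-manifold, so we obtain the following.

**Corollary.**

1. *Every Cayley graph of every group commensurable with $\Gamma$ has unbounded retreat depth.*
2. *There is a closed smooth $4$-manifold whose universal cover has unbounded retreat depth for the lift of every Riemannian metric.*

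We also answer, by short independent arguments, the question of Cleary and Riley above and Questions (ii) and (iv) of Gournay [G].

**Theorem B.**

1. *The Cleary–Riley group has a finite generating set for which every element has dead-end depth at most $3$.*
2. *The group $BS(1,3)$ has unbounded retreat depth for its standard generators. Consequently, a finite classifying space does not force bounded retreat depth, and boundedness of retreat depth depends on the generating set even among finitely presented groups.*

### Idea of the proof of Theorem A

We want an element $g$ such that $gx$ has a representative much shorter than $g$ for every $x$ on the boundary of a large finite set. We choose these representatives in advance and impose the relations they require. There are two difficulties.

First, lengths must be compared up to an additive constant in an unknown metric. The group has a height homomorphism to $\mathbb Z$, and our representatives consist essentially of long vertical excursions. In any metric, their cost is determined by one number, the top vertical speed. A logarithmic norm gives a matching lower bound.

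Second, infinitely many relations must follow from finitely many. A Higman embedding does not suffice, since $x$ must also range over the new generators it introduces. We therefore place at each height a Higman group that enforces the relations one level lower.

We use Higman's rope trick [H] and Olshanskii's undistorted Higman embedding [O]. Ascending HNN extensions that enforce their own relations also appear in work of Olshanskii and Sapir [OS].

Logarithms are to base $2$, with $\log 0=-\infty$. A *norm* on a group is a nonnegative, symmetric, subadditive function vanishing at $1$. It may vanish elsewhere too.

## 2. Small cancellation with norms

Let $F$ be a free product. Let $\mathcal R\subset F$ be a set of cyclically reduced words, each with $402$ or $403$ syllables. Subwords always consist of whole syllables.

Call $\mathcal R$ *sparse* if any $11$ consecutive syllables of a cyclic word $r^{\pm1}$, with $r\in\mathcal R$, determine $r$, the sign and their position. Pieces then have at most $12$ syllables, so the symmetrization of $\mathcal R$ satisfies $C'(1/30)$.

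If $\alpha\beta$ is a cyclic permutation of $r^{\pm1}$ and $\beta$ has at most $50$ syllables, we call $\alpha$ *long* and $\beta$ its *complement*.

We use the following form of Greendlinger's lemma. It is [LS, Theorem V.9.3], after discarding the end syllables of the subwords given there.

**Lemma 1.** *Let $\mathcal R$ be sparse.*

1. *Every free factor embeds in $F/\langle\!\langle\mathcal R\rangle\!\rangle$.*
2. *Every nontrivial element of $\langle\!\langle\mathcal R\rangle\!\rangle$ contains a long subword.*
3. *If that element is cyclically reduced, then either it is a cyclic permutation of some $r^{\pm1}$, or it contains two disjoint long subwords as a cyclic word.*

*The subwords in (2) and (3) can be chosen with complements of at most $45$ syllables.*

Norms on the factors induce a norm on $F$, by summing over syllables. Call $\mathcal R$ *balanced* if every long subword has norm at least that of its complement. In that case, replacing $\alpha$ by $\beta^{-1}$ in a word lowers the number of syllables and does not increase the norm.

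**Lemma 2.** *Let $\mathcal R$ be sparse and balanced. If $u\in F$ is equal modulo $\mathcal R$ to an element $y$ of a free factor, then the norm of $y$ is at most the norm of $u$.*

*Proof.* If $u\ne y$ in $F$, apply Lemma 1(2) to $uy^{-1}$. Dropping the last syllable of the resulting subword leaves a long subword of $u$. Replace it by the inverse of its complement, and induct on the number of syllables. ∎

## 3. The group

### 3.1. The relations we want

Let $X$ be a finite alphabet containing a letter $v$. Introduce letters $x[j]$ for $x\in X$ and $j\in\mathbb Z$, with $x[0]=x$. The letter $x[j]^{\pm1}$ has *level* $j$ and *weight* $2^{-j}$.

For a word $u$, let $\operatorname{wt}(u)$ be the sum of the weights of its letters. Let $u[j]$ be $u$ with all levels raised by $j$. A word is *low* if all its levels are negative.

For integers $m\ge1$ and $B\ge2$, an *$(m,B)$-block* is a word
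$$q\,v[-B]^m\,q^{-1},\qquad q\text{ low},\quad \operatorname{wt}(q)\le2^{B-2}.$$
There are finitely many for each $(m,B)$.

A *request* consists of an integer $m\ge1$ and a finite nonempty list of pairs $(e_i,\delta_i)$, where $e_i$ is a low word and $\delta_i\ge0$ is an integer. Enumerate all requests computably, listing each infinitely often. To the $k$-th request assign, computably, integers $L_k$ and $B_i,B_i'$ such that

* **(R1)** $B_i+B_i'=L_k-\delta_i$, and $B_i,B_i'\ge k+2\operatorname{wt}(e_i)+2$;
* **(R2)** the intervals $[2^{B-1},(m+1)2^B]$, one for each $B_i$ and each $B_i'$, are pairwise disjoint, and are disjoint from the intervals of earlier requests.

For example, take $B_i=M_2+iM_1$ with $1\ll M_1\ll M_2\ll L_k$.

Put
$$w(b,b')=v^{201m}\prod_{n=101}^{200}\big(b\,v^{2nm}\,b'\,v^{(2n+1)m}\big).$$
Let $\mathcal W_k$ be the finite set of all words $w(b,b')e_i$, where $i$ runs through the $k$-th request, $b$ is any $(m,B_i)$-block and $b'$ is any $(m,B_i')$-block. We want all words in $\mathcal W_k$ to be equal, so we set
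$$\mathcal W=\{u_1u_2^{-1}:\ k\ge1,\ u_1,u_2\in\mathcal W_k\}.$$
This set is recursively enumerable, uniformly in $X$.

### 3.2. A finite presentation

For $p\ge2$, let $X_p=\{a_1,\dots,a_p,\sigma,v\}$. Computably assign distinct integers $n=n(p,x)\ge p$ to all pairs $(p,x)$ with $x\in X_p$. Define endomorphisms of the free group $F(X_p)$ by
$$\iota_p(x)=\prod_{i=1}^{201}a_1^{\,n}a_2^{\,201n+i},\qquad \varphi_p(x)=\iota_p(x)^{-1}\sigma\,\iota_p(x)\,\sigma^{-1}.$$
Form $\mathcal W$ for the alphabet $X_p$, and replace each letter $x[-j]$ by $\varphi_p^{\,j}(x)$. Let $G_p$ be the group with generators $X_p$ and the resulting relators.

**Lemma 3.** *For some $p$ there is a finitely presented group $E=\langle a_1,\dots,a_p\mid\mathcal R_E\rangle$ containing $A$ such that $\iota_p$ induces a homomorphism $G_p\to E$ with*
$$|\iota_p(\gamma)|_E\ge2|\gamma|_{G_p}\qquad(\gamma\in G_p).\tag{1}$$
*The same inequality holds for $\iota_p:F(X_p)\to F(a_1,\dots,a_p)$.*

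*Proof.* Take the free product of all the $G_p$ and two infinite cyclic groups $\langle\xi\rangle$, $\langle\eta\rangle$. Let $U$ be its quotient by the relators
$$x^{-1}\prod_{i=1}^{201}\xi^n\eta^{201n+i},\qquad x\in X_p,\quad n=n(p,x).$$
These are sparse, since an exponent of $\eta$ determines the relator, the sign and the position.

Give the cyclic factors their word length, and give $G_p$ its word length multiplied by $p$. A complement has norm at most $50\cdot402n$. A long subword has norm at least $175\cdot201n$. So the relators are balanced, and Lemma 2 gives $|\gamma|_U\ge p|\gamma|_{G_p}$ for $\gamma\in G_p$, where length in $U$ is measured in $\xi,\eta$.

The group $U$ is generated by $\xi,\eta$ and is recursively presented. By Olshanskii's theorem [O, Theorem 3], every finitely generated recursively presented group is an undistorted subgroup of a finitely presented group. Apply this to $U*A$ to obtain $E$.

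Choose a finite generating list for $E$ beginning with $a_1=\xi$ and $a_2=\eta$. Then $|\cdot|_U\le C|\cdot|_E$ on $U$ for some $C$. Pad the list with trivial generators until its length $p$ is at least $2C$. This does not change the metric, and (1) follows.

In the free case, only end syllables merge in a reduced product of the words $\iota_p(x)^{\pm1}$, so the inequality is clear. ∎

Fix this $p$, and write $X,G,\iota,\varphi$ without subscripts. Setting $x[j]=\tau^jx\tau^{-j}$, define
$$\Gamma=\big\langle\,X,\tau\ \big|\ \mathcal R_E,\ \ [a_i,x[-1]]=1,\ \ \sigma\iota(x)\sigma^{-1}=\iota(x)\,x[-1]\quad(i\le p,\ x\in X)\,\big\rangle.\tag{2}$$
This is a finite presentation. Define the *height* $h:\Gamma\to\mathbb Z$ by $h(\tau)=1$ and $h(X)=0$, and let $N=\ker h$.

The relations $\mathcal W$ hold in $\Gamma$. Indeed, if $r$ is a defining relator of $G$, then $\iota(r)=1$ in $E$. Hence
$$1=\sigma\iota(r)\sigma^{-1}=\iota(r)\,r[-1]=r[-1].$$
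So $r=1$ in $\Gamma$. Since $x[-j]=\varphi^j(x)$ in $\Gamma$, this proves the claim.

## 4. Two norms on $N$

Let $H_j$ be the group presented by the letters of level at most $j$, subject to the relations in (2) and $\mathcal W$, shifted by all $i\le j$. Then $N$ is the direct limit of the $H_j$.

### 4.1. Adding one level

Fix $j$ and write $T=H_{j-1}$. This group is generated by $X[j-1]$, and $x\mapsto x[j-1]$ defines a homomorphism $\psi:G\to T$. Suppressing the shift by $j$, put
$$P=\langle E\times T,\ \sigma\mid\sigma\iota(\gamma)\sigma^{-1}=\iota(\gamma)\psi(\gamma)\ \ (\gamma\in G)\rangle,$$
$$F=P*\langle v\rangle*\langle g_1\rangle*\langle g_2\rangle*\cdots,\qquad \mathcal R=\{g_k^{-1}u:\ k\ge1,\ u\in\mathcal W_k\}\subset F.$$
By (1), $\iota$ is injective, so $P$ is an HNN extension of $E\times T$. Eliminating the auxiliary letters $g_k$ shows that
$$H_j=F/\langle\!\langle\mathcal R\rangle\!\rangle.\tag{3}$$

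Let $\lambda$ be a norm on $T$ and let $c>0$. Let $\lambda^+$ be the largest norm on $H_j$ that is at most $\lambda$ on $T$ and at most $c$ on $X[j]$. Define $\lambda_P$ on $P$ in the same way, without the letter $v$.

Give $F$ the norm induced by $\lambda_P$, by $v^n\mapsto c|n|$, and by the zero norm on each $\langle g_k\rangle$. Then $\lambda^+(y)$ is the infimum of the norms of the elements of $P*\langle v\rangle$ that represent $y$.

**Lemma 4.** *Suppose that*

* *$\mathcal R$ is sparse;*
* *$\lambda(x[j-1])\le2c$ for all $x\in X$;*
* *$\lambda(e_i[j])\le\lambda(b[j])$ for every word $w(b,b')e_i$ in every $\mathcal W_k$.*

*Then $T$, $E$ and $\langle v\rangle\cong\mathbb Z$ embed in $H_j$, the set $\mathcal R$ is balanced, and $\lambda^+=\lambda_P=\lambda$ on $T$.*

*Proof.* The embeddings follow from Lemma 1(1).

We first show that $\lambda_P=\lambda$ on $T$. Write $y\in T$ as a product in $P$ of elements of $T$ and letters $a_i^{\pm1},\sigma^{\pm1}$. By Britton's lemma, the product splits into terms of four kinds:

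* elements of $T$;
* letters $a_i^{\pm1}$;
* subwords $\sigma^{-1}u\sigma$ with $u=\iota(\gamma)\psi(\gamma)$ in $P$;
* subwords $\sigma u\sigma^{-1}$ with $u=\iota(\gamma)$ in $P$.

Every term lies in $E\times T$, and we project it to $T$. Terms of the second and third kinds project to $1$. A term of the fourth kind projects to $\psi(\gamma)$, and $\lambda(\psi(\gamma))\le2c|\gamma|_G$.

There is a retraction $P\to E$ killing $T$ and $\sigma$. Together with (1), it shows that in a term of the fourth kind $u$ contains at least $2|\gamma|_G$ letters $a_i^{\pm1}$. Each costs $c$. So projection does not increase the cost, as required.

Next consider a relator $g_k^{-1}w(b,b')e_i$. A complement contains at most $25$ powers of $v$, at most $13$ copies each of $b$ and $b'$, and possibly $e_i$. Its norm is therefore at most
$$25\cdot401mc+14(\lambda(b)+\lambda(b')).$$
The corresponding long subword has norm at least
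$$176\cdot201mc+87(\lambda(b)+\lambda(b')).$$
Thus $\mathcal R$ is balanced, and Lemma 2 gives $\lambda^+=\lambda_P$ on $T$. ∎

The same proof works if $E$ and $G$ are replaced by the free groups on their generators. It also works if $\mathcal R$ and the $g_k$ are omitted.

### 4.2. The weight norm

For $y\in H_j$, let $\|y\|$ be the least weight of a word in letters of level at most $j$ that represents $y$.

**Proposition 5.** *For every $j$, the set $\mathcal R$ in (3) is sparse, and the map $H_{j-1}\to H_j$ is injective and preserves $\|\cdot\|$. Every $(m,B)$-block $b$ satisfies*
$$2^{B-1}\le\|b\|\le(m+1)2^B.\tag{4}$$

*Proof.* Let $(*_j)$ be the statement that $H_{j-1}\to H_j$ is injective and norm-preserving, and that $v[j]$ has infinite order in $H_j$.

*Inductive step.* Assume $(*_i)$ for all $i<j$. A nontrivial element of $H_i$, with $i<j$, then has norm at least $2^{-i}$ in $H_{j-1}$. In particular,
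$$2^{B-j}\le\|v[j-B]^m\|\le m2^{B-j}.$$
The bound on $\operatorname{wt}(q)$ now gives
$$2^{B-1}\le2^j\|b[j]\|\le(m+1)2^B.$$
So blocks are nontrivial, and every relator has $402$ or $403$ syllables.

Any $11$ consecutive syllables of a cyclic word $r^{\pm1}$ contain a subword $v^*y_1v^*y_2v^*$ with $y_1,y_2\in P$. Neither $y_1$ nor $y_2$ is the syllable $e_i^{\pm1}$, since that syllable is adjacent to a power of $g_k$. The signs of the exponents of $v$ determine the sign of $r^{\pm1}$.

By (R2), the norms of $y_1,y_2$ determine $k$ and $i$, and also which of the two comes from $b$ and which from $b'$. Their values then determine $r\in F$. Finally, the exponents determine the position. So $\mathcal R$ is sparse.

By (R1), $\|e_i[j]\|\le\|b[j]\|$. Lemma 4 with $\lambda=\|\cdot\|$ and $c=2^{-j}$ gives $(*_j)$.

*Starting the induction.* Fix $M$. Modify the presentations by omitting $\mathcal R_E[i]$ for $i\le-M$ and $\mathcal W[i]$ for $i<-M$. For the modified groups, description (3) holds as follows:

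* for $j>-M$, it holds as stated;
* for $j=-M$, it holds with $E$ and $G$ replaced by free groups;
* for $j<-M$, it holds with $E$ and $G$ replaced by free groups and with $\mathcal R$ and the $g_k$ omitted.

For $j<-M$, Lemma 4 gives $(*_j)$ with no inductive hypothesis. The inductive step then gives $(*_j)$ for all the modified groups.

Any equality of words in the original $H_j$ uses finitely many relations, so it holds in the modified group for large $M$. Hence $(*_j)$ holds for all the original groups. Running the inductive step once more gives sparseness and (4). ∎

Thus $N$ is the increasing union of the $H_j$, and $A\le E\le\Gamma$. The norm $\|\cdot\|$ is defined on all of $N$ and satisfies $\|y[j]\|=2^{-j}\|y\|$. Its balls in $H_{-1}$ are finite. We regard $g_k$ as an element of $H_0$, the common value of the words in $\mathcal W_k$.

### 4.3. The logarithmic norm

Fix $0<\varepsilon\le1$ and let
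$$f(t)=2\log(1+\varepsilon t).$$
This function is increasing and concave, with $f(0)=0$ and $f(t)\le3\varepsilon t$. So $\nu_{-1}=f(\|\cdot\|)$ is a norm on $H_{-1}$.

For $j\ge0$, define $\nu_j=\nu_{j-1}^+$ on $H_j$, using $c=3\varepsilon2^{-j}$. Checking on generators shows inductively that
$$f(\|y\|)\le\nu_j(y)\le3\varepsilon\|y\|.\tag{5}$$
The hypotheses of Lemma 4 hold at each step. The second follows from (5). For the third, use (4), (5), concavity and (R1):
$$\nu_{j-1}(b[j])\ge2\log(1+\varepsilon2^{-j}2^{B_i-1})\ge2\varepsilon2^{-j}(B_i-1)\ge3\varepsilon2^{-j}\operatorname{wt}(e_i)\ge\nu_{j-1}(e_i[j]).$$
Therefore the $\nu_j$ are the restrictions of a single norm $\nu$ on $N$.

**Proposition 6.** *There is a constant $C$, depending only on $\varepsilon$, with the following property. For every $k$ and every $y\in H_{-1}$, either*
$$\nu(g_ky^{-1})\ge300(L_k-\max_i\delta_i)-C,$$
*or, for some index $i$ of the $k$-th request,*
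$$\nu(g_ky^{-1})\ge200(L_k-\delta_i)+f(\|e_iy^{-1}\|)-C.$$

*Proof.* By (4) and (R1), the blocks in a word $w(b,b')e_i\in\mathcal W_k$ satisfy
$$\nu(b)+\nu(b')\ge2(L_k-\delta_i)-4+4\log\varepsilon.\tag{6}$$

Use (3) with $j=0$. It suffices to bound below the norm of any $u\in P*\langle v\rangle$ representing $g_ky^{-1}$.

As long as $u$ contains a long subword of a relator belonging to a request other than the $k$-th, replace that subword by the inverse of its complement. This process terminates, does not increase the norm, and never introduces $g_k$.

Now $uyg_k^{-1}$ lies in $\langle\!\langle\mathcal R\rangle\!\rangle$. It is cyclically reduced, since $uy$ contains no $g_k$. Apply Lemma 1(3).

Suppose that $uyg_k^{-1}$ is a cyclic permutation of a relator or its inverse. The syllable $g_k^{-1}$ then forces
$$u=w(b,b')\,(e_iy^{-1})\quad\text{in }F,\qquad w(b,b')e_i\in\mathcal W_k.$$
The norm of $u$ is at least $100(\nu(b)+\nu(b'))+\nu(e_iy^{-1})$, and (6) gives the second inequality.

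Otherwise there are two disjoint long subwords. Both belong to the $k$-th request: a subword from another request cannot contain $g_k$, so dropping its last syllable would leave a long subword of $u$.

At most one $P$-syllable of $uy$ is not a syllable of $u$. Hence each of the two subwords contributes to $u$ at least $86$ copies of each of its two blocks. Now (6) gives the first inequality. ∎

## 5. Proof of Theorem A

Let $\Lambda\le\Gamma$ have finite index and act on $Y$ as in the theorem. Fix $m\ge1$ such that $\gamma^m\in\Lambda$ for all $\gamma\in\Gamma$. For $\gamma\in\Lambda$, write
$$|\gamma|=d(o,\gamma o),\qquad \bar\gamma=\gamma\tau^{-h(\gamma)}\in N.$$
The Švarc–Milnor lemma, applied to powers of $\gamma$, shows that $|h(\gamma)|$ is at most a constant times $|\gamma|$. Rescale $Y$ so that
$$\sup_{h(\gamma)\ne0}|h(\gamma)|/|\gamma|=1.$$
From now on, $C$ denotes constants that depend only on the action, $o$ and $m$. They may change from line to line.

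Choose $\rho$ such that every point of $Y$ is within $\rho$ of $\Lambda o$. Let $S$ be the finite generating set $\{\gamma\in\Lambda:|\gamma|\le2\rho+1\}$.

Sampling a geodesic from $o$ to $\gamma o$ at unit intervals gives a *shadow* $1=\gamma_0,\dots,\gamma_\ell=\gamma$, with $\ell\le|\gamma|+1$ and $s_i=\gamma_{i-1}^{-1}\gamma_i\in S$. Writing $h_i=h(\gamma_i)$, we have
$$|h_i-h_{i'}|\le|\gamma_i^{-1}\gamma_{i'}|\le|i-i'|+2\rho.\tag{7}$$
Moreover, $\bar\gamma=n_1\cdots n_\ell$, where $n_i=\tau^{h_{i-1}}s_i\tau^{-h_i}$. Since $S$ is finite, there is an integer $c_0\ge0$ such that
$$n_i\in H_{h_i+c_0},\qquad \|n_i\|\le C2^{-h_i}.\tag{8}$$

### 5.1. Upper bounds

Part (1) of the next lemma is a one-dimensional version of Burago's bounded-error argument [Bu].

**Lemma 7.** *The following hold for all sufficiently large $j\in h(\Lambda)$ and all sufficiently large integers $B$.*

1. *There is $z_j\in\Lambda$ with $h(z_j)=-j$, $|z_j|\le j+C$, $\bar z_j\in H_{-1}$ and $\|\bar z_j\|\le C2^j$.*
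2. *Some $(m,B)$-block represents an element $b\in\Lambda$ with $|b|\le2B+C$.*
3. *There is $b\in\Lambda\cap H_{-1}$ with $\|b\|\ge2^j$ and $|bz_j|\le j+C$.*

*Proof.* (1) Given $j$, choose $\gamma\in\Lambda$ of height $-M$, with $M$ very large and $|\gamma|/M$ very close to $1$. Cut its shadow at the first indices where the height is at most $-j,-2j,\dots$.

One of the first $\lfloor M/j\rfloor$ pieces has at most $j+1$ steps. By (7), it represents an element of length at most $j+C$ whose height is within $C$ of $-j$. Multiplying by an element of a fixed finite subset of $\Lambda$ gives $z_j'$ of height exactly $-j$, with $|z_j'|\le j+C$.

Along a shadow of $z_j'$, inequality (7) forces $|h_i+i|\le C$. So (8) gives $\bar z_j'\in H_C$ and $\|\bar z_j'\|\le C2^j$. Take $z_j=\tau^{-K}z_{j-K}'$, where $K$ is a fixed large multiple of $m$.

(2), (3) Fix $K'\ge1$ such that $\|\bar z_j\|\le2^{j+K'-2}$ for all $j$. For $K'\le n<K'+m$, the element
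$$b=z_j\,v[-n]^m\,z_j^{-1}=\bar z_j\,v[-j-n]^m\,\bar z_j^{-1}$$
lies in $\Lambda$ and is represented by an $(m,j+n)$-block. It satisfies $|b|\le2j+C$ and $|bz_j|\le j+C$, and (4) gives $\|b\|\ge2^j$. Every large $B$ has the form $j+n$, because $m\mathbb Z\subset h(\Lambda)$. ∎

### 5.2. Lower bounds

**Lemma 8.** *One can choose $\varepsilon$ so that the following holds for all sufficiently large $D$. If $\gamma\in\Lambda$ has height $-D$, then there is $y\in H_{-1}$ with*
$$|\gamma|\ge\nu(\bar\gamma y^{-1})+\max\{D,\ 2\log\|y\|-D\}-C.$$

*Proof.* Take a shadow of $\gamma$. Call an index $i$ *deep* if $h_i<-c_0$; then $n_i\in H_{-1}$. The index $0$ is not deep, while $\ell$ is.

If $i\ge1$ is not deep, then (5) and (8) give $\nu(n_i)\le\varepsilon C$. This is at most $1$ for small $\varepsilon$.

Consider a maximal run of $n$ deep indices, other than the last run. It has a non-deep index on each side. By (7), its $t$-th index has height at least $-\min(t,n+1-t)-C$.

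By (8), the product of the corresponding $n_i$ therefore has weight norm at most $C2^{n/2}$. This product lies in $H_{-1}$, so its $\nu$-norm is at most
$$2\log(1+\varepsilon C2^{n/2})\le n,$$
provided that $\varepsilon C\le1-2^{-1/2}$. The constants so far do not depend on $\varepsilon$, so we can fix $\varepsilon$ to satisfy both requirements.

Let the last run have $n$ indices, and let $y$ be the corresponding product. We have shown that $\nu(\bar\gamma y^{-1})\le\ell-n$.

By (7), $n\ge D-C$. Also, the $t$-th index of this run has height at least $-\min(t,D+n-t)-C$. Hence $\|y\|\le C2^{(n+D)/2}$, that is, $n\ge2\log\|y\|-D-C$. Since $\ell\le|\gamma|+1$, the lemma follows. ∎

**Lemma 9.** *Fix a request and a sufficiently large $D$. Let $k$ be a sufficiently large index at which that request is listed. If $g=g_k\tau^{-D}$ lies in $\Lambda$, then*
$$|g|\ge\min_i\Big(200(L_k-\delta_i)+\max\{D,\ 2\log\|e_i\|-D\}\Big)-C.$$

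*Proof.* We have $\bar g=g_k$. Take $y$ from Lemma 8 and apply Proposition 6. Its first alternative gives more than we need when $k$ is large, since $L_k\ge k$.

Suppose the second alternative holds for the index $i$. If $\|y\|\ge\|e_i\|/2$, the claim follows directly from Lemma 8. Otherwise $\|e_iy^{-1}\|\ge\|e_i\|/2$, so
$$f(\|e_iy^{-1}\|)\ge\max\{0,\ 2\log\|e_i\|-C\}.$$
Adding the term $D$ from Lemma 8 again gives the claim. ∎

### 5.3. The pocket

Let $R$ be a large multiple of $100m$. For $x\in\Lambda$, put $\hat x=\bar x[-2R]$. Define
$$\Omega=\{x\in\Lambda:\ |h(x)|<R,\ \ \hat x\in H_{-1},\ \ \|\hat x\|<2^{4R}\},\qquad \partial\Omega=\Omega S\smallsetminus\Omega.$$
Both sets are finite and nonempty, and $1\in\Omega$.

Let $x=x's\in\partial\Omega$, with $x'\in\Omega$ and $s\in S$. Then $|h(x)|\le R+C$. Since $R$ is large, we also have
$$\hat x=\hat x'\cdot\bar s[h(x')-2R]\in H_{-1}.$$
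Put $j=2R-h(x)\in h(\Lambda)$. We will choose $u_x\in\Lambda$ of height $-j$ with $\bar u_x\in H_{-1}$, and set
$$e_x=u_xx^{-1}\tau^{2R}=\bar u_x\,\hat x^{-1}\in H_{-1}.$$
There are three cases.

* **Top: $h(x)\ge R$.** Take $u_x=z_j$ and $\delta_x=0$. Then $|u_x|\le R+C$.
* **Side: $|h(x)|<R$.** Here $\|\hat x\|\ge2^{4R}$, because $x\notin\Omega$. Take $u_x=z_j$ and $\delta_x=R/100$. Then $\|e_x\|\ge2^{4R}-C2^{3R}\ge2^{3R-1}$.
* **Bottom: $h(x)\le-R$.** Here $j\ge3R$. Take $b$ from Lemma 7(3). The choices $u_x=z_j$ and $u_x=bz_j$ give values of $e_x$ that differ by the left factor $b$. So one of them has $\|e_x\|\ge2^{3R-1}$. Make that choice, and take $\delta_x=R/100$.

In the last two cases $|u_x|\le3R+C$. In all three cases we therefore have
$$|u_x|-200\delta_x\le R+C,\tag{9}$$
$$\max\{2R,\ 2\log\|e_x\|-2R\}-200\delta_x\ge2R-2.\tag{10}$$

Represent each $e_x$ by a low word. The integer $m$ and the list $(e_x,\delta_x)_{x\in\partial\Omega}$ form a request. Let $k$ be a sufficiently large index at which it is listed, and put $g=g_k\tau^{-2R}$.

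For $x\in\partial\Omega$, use Lemma 7(2) to choose an $(m,B_x)$-block $b$ and an $(m,B_x')$-block $b'$. The relations $\mathcal W$ give $g_k=w(b,b')e_x$, that is,
$$gx=w(b,b')\,u_x.$$
In particular $g\in\Lambda$. The powers of $v$ in $w(b,b')$ have bounded total length, so (R1) and (9) give
$$|gx|\le200(B_x+B_x')+|u_x|+C\le200L_k+R+C.$$
On the other hand, Lemma 9 with $D=2R$ and (10) give
$$|g|\ge200L_k+2R-C.$$
Hence
$$|gx|\le|g|-R+C\qquad\text{for all }x\in\partial\Omega.\tag{11}$$

Consider any unbounded path in $Y$ starting at $go$. It is shadowed, within distance $\rho$, by a sequence of elements of $\Lambda$ that starts at $g$ and has steps in $S$. This sequence must leave the finite set $g\Omega$, so it meets $g\,\partial\Omega$.

By (11), the path comes within distance $|g|-R+C$ of $o$. So $go$ has retreat depth at least $R-C$. Since $C$ does not depend on $R$, this proves Theorem A. ∎

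## 6. Proof of Theorem B

### 6.1. The Cleary–Riley group

The group of [CR] is
$$\langle a,s,t\mid a^2,\ [a,a^t],\ [s,t],\ a^s=aa^t\rangle\cong\mathcal O\rtimes\mathcal O^\times,\qquad \mathcal O=\mathbb F_2[x^{\pm1},(1+x)^{-1}].$$
For $f\in\mathcal O$, let $\deg f$ be the vector of its pole orders at $0,1,\infty$, with $\deg0=-\infty$. This identifies $\mathcal O^\times$ with $\{q\in\mathbb Z^3:q_1+q_2+q_3=0\}$. Inequalities, maxima and minima of vectors are taken coordinatewise.

The space $\mathcal L(D)=\{f:\deg f\le D\}$ has dimension $D_1+D_2+D_3+1$ whenever this number is nonnegative. Counting dimensions gives
$$\mathcal L(D)+\mathcal L(D')=\mathcal L(\max(D,D'))\tag{12}$$
whenever $\min(D,D')$ has nonnegative coordinate sum.

The vectors $\alpha=(1,0,-1)$ and $\beta=(1,1,-2)$ form a basis of $\mathcal O^\times$. Put
$$\Sigma=\{\pm\alpha\}\cup\{n\beta:|n|\le3\},\qquad S=\{(f,q):q\in\Sigma,\ f\in\mathcal L(\max(0,q))\}.$$
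The set $S$ is finite and symmetric.

Let $0=q^0,\dots,q^n$ be a path with $n\ge1$ steps in $\Sigma$. By (12), the $S$-words lying over this path represent exactly the elements $(f,q^n)$ with $\deg f\le\max_iq^i$. In particular, $S$ generates.

Let $g=(f,q)$ with $q_1\ge q_2$, and let $g'=(f,q+3\alpha)$. Then $d_S(g,g')\le3$. The path under a geodesic word for $g'$ has at least three steps $\alpha$, because steps $n\beta$ do not change $q_1-q_2$.

Delete three of these steps. The maxima of the second and third coordinates do not decrease, and the maximum of the first decreases by at most $3$. Restore it by inserting the two steps $3\beta,-3\beta$ at a vertex where the first coordinate is largest. Some word over the new path represents $g$, so $|g|_S\le|g'|_S-1$.

If $q_1<q_2$, use $g'=(f,q-3\alpha)$ instead. Then only the maximum of the third coordinate can decrease, and the steps $-3\beta,3\beta$ restore it. So every element has dead-end depth at most $3$. ∎

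### 6.2. The group $BS(1,3)$

Write elements as $(x,k)\in\mathbb Z[1/3]\times\mathbb Z$. The standard generators change the height $k$ by $\pm1$, or change $x$ by $\pm3^k$. For even $n\ge2$, let
$$g=(x_n,0),\qquad x_n=\sum_{i=-n}^n3^i.$$

We claim that $|g|\ge6n+1$. A path from the identity to $g$ must reach height $-n$. If its maximal height is $M$, it has at least $2n+2M$ vertical steps. Its other steps give an expansion $x_n=\sum_{i\le M}c_i3^i$, and their number is at least $\sum|c_i|$.

Carrying makes $c_i\in\{-1,0,1\}$ for all $i<M$ without increasing this sum. Uniqueness of balanced ternary digits then gives $c_i=1$ for $-n\le i<\min(M,n+1)$. This proves the claim if $M>n$. If $M\le n$, we also have
$$c_M=(3^{n-M+1}-1)/2\ge3(n-M)+1,$$
and adding the contributions again gives $6n+1$.

Follow an unbounded path from $g$ to its first vertex $(x,k)$ with $|k|=n/2$ or $x\notin(0,3^{n+1})$. Such a vertex exists, because until then $x$ stays in $3^{-n}\mathbb Z$. The balanced ternary digits of $x$ lie in positions $-n,\dots,n+1$. If $w$ of them are nonzero, then
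$$|(x,k)|\le4n+2-|k|+w.$$
If $|k|=n/2$, use $w\le2n+2$. Otherwise $x$ is within $3^{n/2}$ of $0$ or of $3^{n+1}$, so $w\le3n/2+2$. In both cases $|(x,k)|\le11n/2+4$. Hence $g$ has retreat depth at least $n/2-3$.

Finally, $BS(1,3)$ has a finite $2$-dimensional classifying space, and Warshall [W2] showed that it has a generating set of bounded dead-end depth. ∎

## 7. Remaining questions

Theorem A gives no useful growth rate for retreat depth. I do not know whether a finitely presented group can have retreat depth linear in word length for every generating set. I also do not know whether the group in Theorem A can have a finite classifying space.
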